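\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp eigenvalue estimates for collapsing domains and drift Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Rowlett showed that the Neumann eigenvalues of the domain under the graph of $\eps f$ approximate those of the drift Laplacian with density $f$ up to $O(\eps^2)$. We replace this by an inequality with optimal constants, valid for every index, every $\eps$, every manifold and every bounded Lipschitz density. We also compute the coefficient of $\eps^2$, characterize when the quadratic rate holds for a positive continuous density, and find the exact worst rate in each H\"older class.
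\end{abstract}
\maketitle

\section{Introduction}
A Bakry-\'Emery manifold $(M,g,\phi)$ carries the measure $f\,dV_g$, where $f=e^{-\phi}$, and the drift Laplacian $\Delta_\phi=\Delta-\n\phi\cdot\n$. Let $\mu_0\le\mu_1\le\cdots$ be its Neumann eigenvalues, and let $\mu_k(\eps)$ be the Neumann eigenvalues of
\[
M_\eps=\{(x,y)\mid x\in M,\ 0<y<\eps f(x)\}\subset M\times\R .
\]
Both sequences are understood as min-max values (see \S2). For compact $M$ and $\phi\in C^2$, the main theorem of Lu and Rowlett \cite{LR} states that $\mu_k(\eps)=\mu_k+O(\eps^2)$ for each fixed $k$. Our main result is a sharp, non-asymptotic form of this statement.

\begin{theorem}\label{thm1}
Let $M$ be any Riemannian manifold, not necessarily compact or complete. Let $f$ be positive and locally Lipschitz in the interior of $M$, with $f\le h$ and $|\n f|\le L$. For $\eps>0$ and $k\ge0$ put
\[
\kappa=\frac{\eps L}{\arctan(\eps L)},\qquad \omega=\eps h\sqrt{\mu_k(\eps)}.
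\]
Then $\mu_k(\eps)\le\mu_k$, and
\begin{align}
\mu_k&\le \kappa\,\frac{\tan\omega}{\omega}\,\mu_k(\eps)&&\text{if }\omega<\pi/2,\label{main}\\
\mu_k&\le\Big(1+\eps^2L^2\,\frac{1-\omega\cot\omega}{\omega^2}\Big)\mu_k(\eps)&&\text{if }\omega<\pi.\label{small}
\end{align}
Consequently, whenever $\mu_k>0$, and with no restriction on $\omega$,
\begin{equation}\label{add}
\frac1{\mu_k}\le\frac1{\mu_k(\eps)}\le\frac{\eps L}{\arctan(\eps L)}\cdot\frac1{\mu_k}+\frac{4\eps^2h^2}{\pi^2}.
\end{equation}
Both factors in \eqref{main}, and both constants in \eqref{add}, are optimal.
\end{theorem}

Optimality is meant as in Proposition \ref{sharp}: equality in \eqref{main} is approached for every value of $\eps L$ as $\omega\to0$, and for every value of $\omega$ as $\eps L\to\infty$. We do not claim equality for each pair $(\eps L,\omega)$; for small slopes \eqref{small} is better. Since $\kappa\le1+\eps^2L^2/3$, \eqref{add} gives
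\[
0\le\mu_k-\mu_k(\eps)\le\eps^2\Big(\frac{L^2}3\mu_k+\frac{4h^2}{\pi^2}\mu_k^2\Big).
\]

Lu and Rowlett ask for further terms in the expansion of $\mu_k(\eps)$. We find the next one under either of two hypotheses.
\begin{itemize}
\item[(L)] $f$ is as in Theorem \ref{thm1}, and $\Delta_\phi$ has discrete spectrum.
\item[(C)] $M$ is compact with smooth or empty boundary, and $f$ is continuous and positive up to the boundary.
\end{itemize}
For an eigenfunction $\psi$ with eigenvalue $\mu$, define
\[
Q(\psi)=\frac13\int_M(\Delta\psi+\mu\psi)^2f^3 .
\]
In case (L) this equals $\frac13\int_M(\n f\cdot\n\psi)^2f$. In case (C) we set $Q(\psi)=+\infty$ unless $\psi\in H^2(M)$ and $\pa\psi/\pa n=0$ on $\pa M$.

\begin{theorem}\label{thm2}
Assume (L) or (C). Let $\mu=\mu_k=\cdots=\mu_{k+d-1}$ have multiplicity exactly $d$. Let $Q_0\ge\cdots\ge Q_{d-1}$ be the min-max values of $Q$ on its eigenspace, relative to $\int_M\psi^2f$. Then
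\[
\lim_{\eps\to0}\frac{\mu-\mu_{k+i}(\eps)}{\eps^2}=Q_i\in[0,\infty],\qquad 0\le i<d.
\]
In particular, in case (C), $\mu_k(\eps)=\mu_k+O(\eps^2)$ if and only if every eigenfunction for $\mu$ lies in $H^2(M)$ and has zero normal derivative.
\end{theorem}

This sharpens the relation between Dirichlet and Neumann eigenvalues in \cite[Corollary 1]{LR}, which gives only the limit.

\begin{cor}\label{cor1}
Let $M\subset\R^n$ be a bounded smooth domain with Dirichlet eigenvalues $\lambda_j$ and orthonormal eigenfunctions $\phi_j$, and let $f=\phi_1^2$. If $\lambda_k$ is simple, then
\[
\mu_{k-1}(\eps)=\lambda_k-\lambda_1-\frac{4\eps^2}3\int_M\big(\n\phi_1\cdot(\phi_1\n\phi_k-\phi_k\n\phi_1)\big)^2+o(\eps^2).
\]
\end{cor}

Below Lipschitz regularity the rate is slower, and it changes form at the exponent $1/2$.

\begin{theorem}\label{thm3}
Assume (C) and $f\in C^\gamma(M)$ with $0<\gamma<1$. Then $\mu_k(\eps)=\mu_k+O(\varrho(\eps))$ for every $k$, where
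\[
\varrho(\eps)=\begin{cases}\eps^{2\gamma},&\gamma>1/2,\\ \eps\log(1/\eps),&\gamma=1/2,\\ \eps^{\gamma/(1-\gamma)},&\gamma<1/2.\end{cases}
\]
For each $\gamma$ there is such an $f$ on $[0,\pi]$ with $\liminf_{\eps\to0}(\mu_k-\mu_k(\eps))/\varrho(\eps)>0$ for every $k\ge1$.
\end{theorem}

Let us relate these results to earlier work. The weighted limit operator is classical in the theory of thin domains \cite{HR}. The closest estimates we know are two recent ones. Hu \cite{Hu} proves $1/\mu_k(\Omega)\le1/\mu_k+16^n\eps^2$ for a convex domain $\Omega\subset\R^n$ within distance $\eps$ of a diameter, the density being the volume of the sections. That result uses convexity in place of a slope bound and allows several collapsing directions, so it neither contains nor is contained in ours. Ba\~nuelos \cite[Corollary 4.5]{Ba} gives an explicit comparison for all $\eps$ and $k$, for Lipschitz profiles over an interval, by averaging over vertical segments. Inequality \eqref{small} is a refinement of this plain averaging. The gradient bound for the plain average carries the factor $1+\eps^2L^2/3$, which exceeds $\kappa$ and grows quadratically rather than linearly, so \eqref{main} needs a different construction.

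The constants have precedents in the physics of narrow channels. The coefficient $1/3$ occurs in Zwanzig's correction to the Fick--Jacobs equation \cite{Zw}. Kalinay and Percus \cite{KP} obtained $\arctan(f')/f'$ as an approximate diffusion coefficient, exact for a wedge. Theorem \ref{thm1} turns the latter into a rigorous and optimal spectral bound. The variational formula for the difference of resolvents in \S4 is of a standard type; compare \cite{BD} and \cite[\S6]{Hu}.

We set up the variational principles and a one-dimensional lemma in \S2. Theorem \ref{thm1} is proved in \S3, Theorem \ref{thm2} and Corollary \ref{cor1} in \S4, and Theorem \ref{thm3} in \S5.

\section{Variational principles}
Write $\n$ for the gradient in $x$, and $\tilde\n=(\n,\pa_y)$. Let $H^1(M,f)$ consist of all $v\in H^1_{\rm loc}$ with $\int_M(v^2+|\n v|^2)f<\infty$. We define
\[
\mu_k=\inf_V\sup_{0\ne v\in V}\frac{\int_M|\n v|^2f}{\int_Mv^2f},\qquad
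\mu_k(\eps)=\inf_V\sup_{0\ne u\in V}\frac{\int_{M_\eps}|\tilde\n u|^2}{\int_{M_\eps}u^2},
\]
where $V$ runs over the $(k+1)$-dimensional subspaces of $H^1(M,f)$ and of $H^1(M_\eps)$, respectively. Test functions independent of $y$ give $\mu_k(\eps)\le\mu_k$. For the reverse direction we use the following.

\begin{prop}\label{comp}
Suppose that a linear map $u\mapsto\tilde v$ from $H^1(M_1)$ to $H^1(M,f)$ satisfies
\begin{equation}\label{goal}
f\,(|\n\tilde v|^2-\mu\tilde v^2)\le\int_0^{f}(|\tilde\n u|^2-\lambda u^2)\,dy\quad\text{a.e. on }M.
\end{equation}
If $\mu_k(1)<\lambda$, then $\mu_k\le\mu$.
\end{prop}
\begin{proof}
The integral of the right side over $M$ is negative definite on some $(k+1)$-dimensional space. The map is injective on that space, and the Rayleigh quotient is below $\mu$ on its image.
\end{proof}

In this section and the next, $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(0,1)$. Let $G$ be the inverse of $-d^2/dt^2$ with Dirichlet conditions. It has a positive kernel and norm $\pi^{-2}$. For $0\le\omega<\pi$ put $A=(1-\omega^2G)^{-1}=\sum_j\omega^{2j}G^j$. Since $At=\sin\omega t/\sin\omega$,
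\begin{equation}\label{cot}
\ip t{At}=\ip{1-t}{A(1-t)}=\frac{1-\omega\cot\omega}{\omega^2}.
\end{equation}

Let $\rho$ be a bounded non-increasing probability density on $(0,1)$, and set
\[
R(t)=\int_0^t\rho,\qquad r=R-t,\qquad \nu=t\rho,\qquad I=\ip\nu R .
\]
For $U\in H^1(0,1)$ write $q=U'$ and $v=\ip\rho U$. The mean of $U$ is $v+\ip rq$, and a cosine expansion shows that its variance is $\ip q{Gq}$. Hence
\begin{equation}\label{norm}
\|U\|^2=\ip q{Gq}+(v+\ip rq)^2 .
\end{equation}

\begin{lemma}\label{fibre}
Let $0\le\omega<\pi/2$, and put
\[
T=\omega\tan\omega,\quad \eta=1-\omega^2/\pi^2,\quad D=1-\omega^2\ip r{Ar},\quad K=G+r\otimes r.
\]
Then $S=(1-\omega^2K)^{-1}$ exists and is positive definite, and
\begin{gather}
D\ge(1+IT)\,\omega\cot\omega,\label{D}\\
\|q\|^2-\omega^2\|U\|^2=\ip p{S^{-1}p}-\frac{\omega^2v^2}D,\qquad\text{where } p=q-\omega^2v\,Sr,\label{square}\\
0\le\ip\nu{Sr}\le\frac I{\eta D},\qquad \ip\nu{S\nu}\le\|\nu\|^2+\frac43I^2T.\label{S}
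\end{gather}
\end{lemma}
\begin{proof}
As $R$ is concave, $0\le r\le1-t$. Integration by parts gives $\frac13-\|r\|^2=2I-\int t^2\rho\ge I$. Comparing the series for $A$ term by term,
\[
\ip{1-t}{A(1-t)}-\ip r{Ar}\ge\|1-t\|^2-\|r\|^2\ge I.
\]
With \eqref{cot} this is \eqref{D}.

By Cauchy--Schwarz, $\omega^2\ip rq^2\le(1-D)\ip q{A^{-1}q}$. Thus $1-\omega^2K\ge DA^{-1}\ge\eta D$, and $\|S\|\le1/(\eta D)$. Direct substitution gives $Sr=Ar/D\ge0$, so $1+\omega^2\ip r{Sr}=1/D$. Completing the square with the help of \eqref{norm} now gives \eqref{square}.

Let $\Phi'=\nu$ and $\ip\rho\Phi=0$. Then $\Phi$ is non-decreasing, $\Phi(1)=I$, and $-\Phi(0)=\int(1-R)t\rho$. This last integral is at most $I$, because $2R-1$ and $t$ are both non-decreasing and $\int(2R-1)\rho=0$. So \eqref{norm} gives $\ip\nu{K\nu}=\|\Phi\|^2\le I^2$. Since $K\ge r\otimes r$ and $K$ commutes with $S$,
\[
\ip{S\nu}r^2\le\ip{S\nu}{KS\nu}\le\|S\|^2I^2,\qquad
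\ip\nu{S\nu}-\|\nu\|^2=\omega^2\ip\nu{KS\nu}\le\omega^2\|S\|I^2.
\]
Now \eqref{S} follows from $\eta\ge3/4$ and $D\ge\omega\cot\omega$.
\end{proof}

\section{Eigenvalue convergence: the sharp estimate}
Replacing $f$ by $\eps f$, we may take $\eps=1$. We may also assume $L>0$, the case $L=0$ following in the limit. Put $\alpha=\arctan L$, so that $\kappa=L/\alpha$.

We shall average $u$ over each vertical segment. Where the segment is short, the optimal weight is the flux profile of radial flow in a wedge of slope $L$,
\[
\rho_1(t)=\frac\kappa{1+L^2t^2}.
\]
Where the segment is longer, we compress this weight toward the base, and we multiply the average by a factor that cancels a cross term.

For $0<s\le1$ let $\rho_s(t)=s^{-1}\rho_1(t/s)$ if $t<s$, and $\rho_s(t)=0$ otherwise. Let $\nu_s,r_s,I_s$ be the associated objects of \S2. Set
\[
a=\|\rho_1\|^2,\qquad b=L^2\|\nu_1\|^2,\qquad c=\frac{2I_1^2}{3\|\nu_1\|^2}.
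\]
Then $a+b=\kappa$, $\|\rho_s\|^2=a/s$, $L^2\|\nu_s\|^2=bs$ and $I_s=sI_1$. Define functions $s,\tau,\xi$ of $\omega\in[0,\pi/2)$ by
\begin{equation}\label{ode}
\omega s'=(\tau-1)s,\quad s(0)=1,\qquad \tau=\frac1{1+csT},\qquad \xi=sI_1T.
\end{equation}
The equation says that $(1/s)'=c\tau\tan\omega$. Its solution is therefore smooth and decreasing on the whole interval, with
\[
0\le z:=1/s-1\le cw,\qquad w:=\log\sec\omega .
\]
From now on Lemma \ref{fibre} is applied at each $\omega$ with $\rho=\rho_{s(\omega)}$.

\begin{lemma}\label{cost}
$\|\rho_s\|^2+\tau^2L^2\ip{\nu_s}{S\nu_s}\le\kappa(1+\xi)$.
\end{lemma}
\begin{proof}
By \eqref{S}, $L^2\ip{\nu_s}{S\nu_s}\le bs(1+2csT)\le bs/\tau^2$. So it suffices to bound $a/s+bs$. Put $\delta=\sin\alpha\cos\alpha/\alpha$. The substitution $Lt=\tan\varphi$ gives $a-b=\kappa\delta$ and
\[
I_1=\frac1{L\alpha^2}\int_0^\alpha\varphi\tan\varphi\,d\varphi,\qquad
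\|\nu_1\|^2=\frac1{L\alpha^2}\int_0^\alpha\sin^2\varphi\,d\varphi=\frac{1-\delta}{2L\alpha}.
\]
Since $a/s+bs-\kappa=\kappa s\big(\delta z+\frac{1+\delta}2z^2\big)$, we need only prove
\begin{equation}\label{need}
\delta cw+\tfrac12(1+\delta)c^2w^2\le I_1T .
\end{equation}

We first bound $w$. We have $dT/dw=1+T+\omega\cot\omega\ge1+T+e^{-w}$, and therefore
\[
T\ge e^w-1+\sinh w\ge2w+\frac{w^2}2+\frac{w^3}3+\frac{w^4}{24}.
\]
Using $w^2\ge4w-4$, we get $T/w^2\ge2/w+w/2+1/3\ge7/3$. Thus
\begin{equation}\label{w}
w\le T/2,\qquad w^2\le3T/7.
\end{equation}

Next we bound $c$. For $\varphi\le\alpha$ we have $\varphi\tan\varphi=\frac{2\varphi}{\sin2\varphi}\sin^2\varphi\le\delta^{-1}\sin^2\varphi$. Hence $\delta I_1\le\|\nu_1\|^2$, that is, $\delta c\le\frac23I_1$. With $\ell=\log\sec\alpha$ we also have
\[
I_1\le\frac\ell{L\alpha},\qquad \delta\le e^{-\ell},\qquad L\alpha\ge\tan\alpha\sin\alpha=e^\ell-e^{-\ell}.
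\]
Consequently
\[
\frac{(1+\delta)c^2}{I_1}\le\frac{16(1+\delta)\ell^3}{9L\alpha(1-\delta)^2}
\le\frac{16\,\ell^3e^{-\ell}}{9(1-e^{-\ell})^3}=\frac{16}9\Big(\int_{-2/3}^{1/3}e^{\ell t}dt\Big)^{-3}.
\]
Split the integral at $-1/3$. Use $\cosh x\ge1+x^2/2$ on the symmetric part, Jensen's inequality on the rest, and then $e^{-\ell/2}\ge(2-\ell/2)/e$. The integral is at least
\[
\frac23+\frac{\ell^2}{81}+\frac{2-\ell/2}{3e}\ge\frac23+\frac2{3e}-\frac9{16e^2}>\frac56 .
\]
So $(1+\delta)c^2\le\frac{384}{125}I_1$. By \eqref{w}, the left side of \eqref{need} is at most $(\frac13+\frac{576}{875})I_1T\le I_1T$.
\end{proof}

\begin{lemma}\label{mult}
Fix $\omega_*\in(0,\pi/2)$, and define $m$ on $[0,\omega_*]$ by
\[
m'/m=2\omega\tau\ip{\nu_s}{Sr_s},\qquad m(\omega_*)=1+\xi(\omega_*).
\]
Then $1+\xi\le m\le D\tan\omega_*/\omega_*$ on $[0,\omega_*]$.
\end{lemma}
\begin{proof}
By \eqref{D}, \eqref{S} and \eqref{ode},
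\[
0\le\frac{\omega m'}m\le\frac{2\tau}\eta\cdot\frac\xi{1+\xi},\qquad
\frac{\omega\xi'}{1+\xi}=\Big(\tau+\frac{2\omega}{\sin2\omega}\Big)\frac\xi{1+\xi}.
\]
The product formula for the sine gives $2\omega/\sin2\omega\ge(1-4\omega^2/\pi^2)^{-1}\ge2/\eta-1$. As $\tau\le1$, it follows that $m/(1+\xi)$ is non-increasing. This proves the lower bound.

As $\omega$ grows, $s$ decreases, so $r_s$ increases pointwise and $D$ decreases. Thus $m/D$ is non-decreasing. At $\omega_*$ it is at most $\tan\omega_*/\omega_*$, by \eqref{D}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm1}]
Choose $\lambda>\mu_k(1)$ with $\omega_*=h\sqrt\lambda<\pi/2$. Evaluate all the functions above at $\omega=\sqrt\lambda f(x)$. For $u\in H^1(M_1)$ put
\[
U(t)=u(x,tf(x)),\qquad X(t)=(\n u)(x,tf(x)),\qquad q=U',
\]
so that
\begin{equation}\label{en}
\frac1f\int_0^f(|\tilde\n u|^2-\lambda u^2)\,dy=\|X\|^2+f^{-2}(\|q\|^2-\omega^2\|U\|^2).
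\end{equation}
Define
\[
v=\ip{\rho_s}U=\int_0^1u(x,tsf)\rho_1(t)\,dt,\qquad \tilde v=(\kappa m)^{-1/2}v.
\]
The function $sf$ is positive and locally Lipschitz, with $\n(sf)=s\tau\n f$ by \eqref{ode}. Hence $v\in H^1_{\rm loc}$ and $\n v=\ip{\rho_s}X+\tau f^{-1}\ip{\nu_s}q\n f$. The equation for $m$ was chosen so that, with $p$ as in \eqref{square},
\[
\n\tilde v=(\kappa m)^{-1/2}\big(\ip{\rho_s}X+\tau f^{-1}\ip{\nu_s}p\n f\big).
\]
By Cauchy--Schwarz and Lemmas \ref{cost} and \ref{mult},
\[
|\n\tilde v|^2\le\frac{\|\rho_s\|^2+\tau^2L^2\ip{\nu_s}{S\nu_s}}{\kappa m}\Big(\|X\|^2+\frac{\ip p{S^{-1}p}}{f^2}\Big)
\le\|X\|^2+\frac{\ip p{S^{-1}p}}{f^2}.
\]
By \eqref{square}, the right side equals \eqref{en} plus $\lambda v^2/D$. By Lemma \ref{mult},
\[
\frac{\lambda v^2}D=\frac{\lambda\kappa m}D\,\tilde v^2\le\mu\tilde v^2,\qquad \mu:=\kappa\frac{\tan\omega_*}{\omega_*}\lambda .
\]
This is \eqref{goal}. Since $\tilde v^2\le C\|U\|^2$, it also shows that $\tilde v\in H^1(M,f)$. Proposition \ref{comp} gives $\mu_k\le\mu$, and letting $\lambda\downarrow\mu_k(1)$ proves \eqref{main}.

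For \eqref{small}, allow $\omega_*<\pi$ and take $\rho=1$, so that $r=0$. Now $\n v=\ip1X+f^{-1}\ip tq\n f$, and so
\[
|\n v|^2\le C_*\big(\|X\|^2+f^{-2}\ip q{A^{-1}q}\big),\qquad C_*=1+L^2\ip t{At}\big|_{\omega=\omega_*}.
\]
By \eqref{norm}, the bracket equals \eqref{en} plus $\lambda v^2$. So \eqref{goal} holds with $\tilde v=C_*^{-1/2}v$ and $\mu=C_*\lambda$. With \eqref{cot} this gives \eqref{small}.

Finally, the upper bound in \eqref{add} is trivial if $h\sqrt{\mu_k(1)}\ge\pi/2$. Otherwise it follows from \eqref{main} and $\omega\cot\omega\ge1-4\omega^2/\pi^2$. This last inequality holds because $\omega\cot\omega$ is a concave function of $\omega^2$, by \eqref{cot}.
\end{proof}

\subsection{Optimality}
\begin{prop}\label{sharp}
Take $\eps=h=k=1$, and let $M$ range over intervals.
\begin{enumerate}
\item For each $L>0$ there are densities with $\mu_1(1)\to0$ and $\mu_1/\mu_1(1)\to\kappa$.
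\item For each $\omega_0\in(0,\pi/2)$ there are densities with $L\to\infty$, $\mu_1(1)\to\omega_0^2$ and $\mu_1/\kappa\to\omega_0\tan\omega_0$.
\end{enumerate}
\end{prop}
By (1), $\kappa$ cannot be lowered in \eqref{add} for any slope, whatever constant replaces $4/\pi^2$. By (2) with $\omega_0\to\pi/2$, no smaller constant can replace $4/\pi^2$.

\begin{proof}
Let $M=(-W,W)$ with $W\ge1/L$, and $f=\min(1,e^{-\Gamma}+L|x|)$ with $\Gamma\to\infty$. Put $V=\int_0^Wf\le W$. Applying Cauchy--Schwarz to functions that vanish at $0$ gives
\begin{equation}\label{oned}
1/\mu_1\le V\int_0^Wf^{-1}\le V(\Gamma/L+W).
\end{equation}
The right half of $M_1$ lies in a wedge of angle $\alpha$ with vertex $(-e^{-\Gamma}/L,0)$. Let $r$ now denote the distance to that vertex. Let $u_0$ equal $0$ for $r\le e^{-\Gamma}\sqrt{1+L^{-2}}$, equal $1$ for $r\ge1/\Gamma$, and be affine in $\log r$ in between. It vanishes on $\{x=0\}\cap M_1$, and its energy on the right half is at most $(1+o(1))\alpha/\Gamma$. We extend test functions oddly in $x$, so that they have mean zero.

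(1) Fix $L$ and $W=1/L$. Testing with $u_0$ gives $\mu_1(1)\le(1+o(1))\alpha/(V\Gamma)$. Combine this with \eqref{oned} and \eqref{main}.

(2) Let $L\to\infty$, $W=L^{-3/4}$ and $\Gamma=\pi/(2W\omega_0\tan\omega_0)$. By \eqref{oned}, $\liminf\mu_1/\kappa\ge\omega_0\tan\omega_0$. Put $\chi(y)=\cos(\omega_0(1-y))/\cos\omega_0$, and test with
\[
u=u_0+\chi((y-1/\Gamma)_+)-1.
\]
The gradients of the two non-constant terms have essentially disjoint supports. On the right half,
\begin{align*}
\frac1W\int|\tilde\n u|^2&\le\omega_0\tan\omega_0+\int_0^1\chi'^2+o(1)=\omega_0^2\int_0^1\chi^2+o(1),\\
\frac1W\int u^2&\ge\int_0^1\chi^2-o(1).
\end{align*}
Hence $\limsup\mu_1(1)\le\omega_0^2$. Inequality \eqref{main} then forces both limits.
\end{proof}

\section{The second term}
Assume (L) or (C), and stretch $M_\eps$ onto $\Omega=M_1$. From now on $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\Omega)$, and functions on $M$ are regarded as functions on $\Omega$. The numbers $1+\mu_j(\eps)$ are the min-max values of
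\[
\cE_\eps(u)=\int_\Omega(|\n u|^2+\eps^{-2}u_y^2+u^2).
\]
Let $\cE_0$ be the restriction of this form to $H^1(M,f)$. For $\eps\ge0$ let $\cR_\eps$ be the inverse of the associated operator, with $\cR_0$ extended by zero. Then
\begin{equation}\label{dual}
\ip w{\cR_\eps w}=\sup_u\big(2\ip wu-\cE_\eps(u)\big)=\sup_{u\ne0}\frac{\ip wu^2}{\cE_\eps(u)},
\end{equation}
the suprema being over the form domain. In particular $E_\eps=\cR_\eps-\cR_0\ge0$.

For $\psi$ in the eigenspace of $\mu$, put
\[
\Lambda(u)=\int_\Omega(\mu\psi u-\n\psi\cdot\n u),\qquad d_\eps(\psi)=(1+\mu)^2\ip\psi{E_\eps\psi}.
\]
Taking $w=(1+\mu)\psi$ in \eqref{dual} and replacing $u$ by $\psi+u$, we obtain
\begin{equation}\label{defect}
d_\eps(\psi)=\sup_u\big(2\Lambda(u)-\cE_\eps(u)\big)=\sup_{u\ne0}\frac{\Lambda(u)^2}{\cE_\eps(u)}.
\end{equation}

\begin{lemma}\label{pert}
Let $d_0(\eps)\ge\cdots\ge d_{d-1}(\eps)$ be the eigenvalues of the form $d_\eps$ on the eigenspace of $\mu$. Then $\mu-\mu_{k+i}(\eps)=(1+o(1))\,d_i(\eps)$.
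\end{lemma}
\begin{proof}
We first show that $\|E_\eps\|\to0$. Given $\delta>0$, choose $F$ with $(1-\delta)f\le F\le f$ and $|\n F|$ bounded. The average $v=\int_0^1u(x,tF(x))\,dt$ satisfies
\[
\cE_0(v)\le\frac{1+\eps^2\|\n F\|_\infty^2}{1-\delta}\,\cE_\eps(u),\qquad \|u-v\|\le\eps\|f\|_\infty\,\cE_\eps(u)^{1/2}.
\]
By \eqref{dual}, $\limsup\|E_\eps\|\le\delta/(1-\delta)$, and $\delta$ is arbitrary.

Let $P$ be the projection onto the eigenspace, $P'=1-P$, and $z_0=1/(1+\mu)$. For $z$ near $z_0$ and small $\eps$, the operator $P'(\cR_\eps-z)P'$ has a uniformly bounded inverse on the range of $P'$, and exactly $k$ positive directions. So the number of eigenvalues of $\cR_\eps$ above $z$ is $k$ plus the number of eigenvalues above $z-z_0$ of the Schur complement
\[
PE_\eps P-PE_\eps P'\,[P'(\cR_\eps-z)P']^{-1}P'E_\eps P .
\]
Since $\|E_\eps\psi\|^2\le\|E_\eps\|\ip\psi{E_\eps\psi}$, this operator lies between $(1\pm C\|E_\eps\|)PE_\eps P$. Therefore
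\[
\frac1{1+\mu_{k+i}(\eps)}-z_0=(1+o(1))z_0^2\,d_i(\eps),
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Replace $u$ by $\eps^2u$ in \eqref{defect}. This shows that, as $\eps\downarrow0$, the quantity $\eps^{-2}d_\eps(\psi)$ increases to
\[
\hat Q(\psi)=\sup_u\big(2\Lambda(u)-\|u_y\|^2\big).
\]
By monotonicity and compactness of Grassmannians, the min-max values converge as well. In view of Lemma \ref{pert}, it remains to prove $\hat Q=Q$.

Put $\zeta=-(\Delta\psi+\mu\psi)$. The derivatives $u_y$ of functions in $H^1(\Omega)$ are dense in $L^2(\Omega)$. Hence the identity
\begin{equation}\label{Lam}
\Lambda(u)=\int_\Omega y\,\zeta\,u_y,
\end{equation}
whenever it holds, gives $\hat Q(\psi)=\int_\Omega y^2\zeta^2=Q(\psi)$.

In case (L), $f\zeta=\n f\cdot\n\psi$. The vertical mean $\bar u$ belongs to $H^1(M,f)$, and
\[
f\n\bar u=\int_0^f\n u\,dy+\frac{\n f}f\int_0^fyu_y\,dy.
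\]
Testing the eigenvalue equation with $\bar u$ gives \eqref{Lam}.

In case (C), suppose first that $\hat Q(\psi)<\infty$, so that $|\Lambda(u)|\le C\|u_y\|$. Taking $u=(\min f-y)_+\,v(x)$ gives $|\int_M\n\psi\cdot\n v|\le C\|v\|_{L^2(M)}$ for all $v\in H^1(M)$. By elliptic regularity, $\psi\in H^2(M)$ and $\pa\psi/\pa n=0$.

Conversely, suppose that $\psi$ has these two properties. Smooth functions on $M\times\R$ are dense in $H^1(\Omega)$. Indeed, for $\vartheta<1$ the function $u(x,\vartheta y)$ is in $H^1$ of the region under a smooth graph lying above $f$, and it tends to $u$ as $\vartheta\uparrow1$. So it suffices to prove \eqref{Lam} for smooth $u$ supported over one chart.

We use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}: if $Z$ is an $H^1_{\rm loc}$ vector field on $\R^n$, $f\in L^2_{\rm loc}$, and $Z\cdot\n f:=\operatorname{div}(fZ)-f\operatorname{div}Z$ is locally integrable, then the mollifications $f_j$ satisfy $Z\cdot\n f_j\to Z\cdot\n f$ in $L^1_{\rm loc}$. Apply it in the chart to $Z=\sqrt{\det g}\,\n\psi$. In a boundary chart, first extend $f$ and the tangential components of $Z$ evenly, and the normal component oddly; the latter has zero trace. By the eigenvalue equation, $\n\psi\cdot\n f_j\to f\zeta$ in $L^1$. Also $f_j\to f$ uniformly. Green's formula gives
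\[
-\int_M\int_0^{f_j}\n\psi\cdot\n u\,dy=\int_M\Delta\psi\int_0^{f_j}u\,dy+\int_Mu(x,f_j)\,\n\psi\cdot\n f_j .
\]
In the limit, $\Lambda(u)=\int_M\zeta\,\big(fu(x,f)-\int_0^fu\,dy\big)$, which is \eqref{Lam}.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary \ref{cor1}]
The density $\phi_1^2$ is Lipschitz. It vanishes quadratically on $\pa M$, so compactly supported functions are dense in $H^1(M,\phi_1^2)$. Multiplication by $\phi_1$ therefore identifies the drift problem with the Dirichlet problem. As in \cite[\S2]{LR}, $\mu_{k-1}=\lambda_k-\lambda_1$, with normalized eigenfunction $\phi_k/\phi_1$. Now apply case (L) of Theorem \ref{thm2}.
\end{proof}

\begin{remark}
Interior smoothness and continuity up to the boundary do not suffice for the quadratic rate, so the regularity hypothesis of \cite{LR} needs some control at the boundary. On $[0,1]$ take $f=2+x\sin(x^{-2})$. For $k\ge1$ the eigenfunction has $\psi(0)\ne0$ and $f\psi'\sim-2\mu_k\psi(0)x$ as $x\to0$. Hence $f'\psi'\notin L^2$ and $\psi\notin H^2$. By Theorem \ref{thm2}, $(\mu_k-\mu_k(\eps))/\eps^2\to\infty$.
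\end{remark}

\section{H\"older densities}
We prove Theorem \ref{thm3} by estimating $d_\eps(\psi)$ and applying Lemma \ref{pert}. Constants are independent of $\eps$. Put $\ell=\eps^{1/(1-\gamma)}$. For small $\eps$,
\begin{equation}\label{rate}
\ell^\gamma+\eps^{2\gamma}+\eps\int_\ell^{2\eps}s^{2\gamma-2}ds\le C\varrho(\eps).
\end{equation}

\subsection{The upper bound}
Let $f_s(x)=\min_{x'}\big(f(x')+s^{\gamma-1}\operatorname{dist}(x,x')\big)$. Every minimizer is within distance $Cs$ of $x$. Hence $f_s\ge\min f$, and
\[
0\le f-f_s\le Cs^\gamma,\qquad |\n f_s|\le s^{\gamma-1},\qquad 0\le-\pa_sf_s\le Cs^{\gamma-1}.
\]
For $0\le t\le1$ set $s=\ell+\eps(1-t)$ and $\Theta(x,t)=tf_s(x)$. Then $(x,t)\mapsto(x,\Theta)$ is bi-Lipschitz onto a subset of $\bar\Omega$, and
\[
\Theta_t\ge\min f,\qquad |\Theta_t-f|+\eps|\n\Theta|\le C\eps s^{\gamma-1},\qquad \int_0^1\Theta_t\,dt=f_\ell .
\]
From the identity $f/\Theta_t=2-\Theta_t/f+(\Theta_t-f)^2/(f\Theta_t)$ and \eqref{rate}, we get
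\[
f\int_0^1\frac{1+\eps^2|\n\Theta|^2}{\Theta_t}\,dt\le1+C\varrho .
\]
Let $v=\int_0^1u(x,\Theta)\,dt$. By Cauchy--Schwarz,
\[
f|\n v|^2\le(1+C\varrho)\int_0^f(|\n u|^2+\eps^{-2}u_y^2)\,dy .
\]
Since $0\le tf-\Theta\le C\eps^\gamma$, each $y$ lies between $\Theta$ and $tf$ for a set of $t$ of measure at most $C\eps^\gamma$. Thus $|v-\bar u|\le C\eps^\gamma\int_0^f|u_y|\,dy$, and
\[
\|v-\bar u\|\le C\eps^{1+\gamma}\cE_\eps(u)^{1/2}\le C\varrho\,\cE_\eps(u)^{1/2}.
\]
As $\|\bar u\|\le\|u\|$, it follows that $\cE_0(v)\le(1+C\varrho)\cE_\eps(u)$. For a normalized eigenfunction $\psi$,
\[
|\ip\psi u|=|\ip\psi{\bar u}|\le\big((1+\mu)^{-1/2}+C\varrho\big)\cE_\eps(u)^{1/2}.
\]
By \eqref{dual}, $d_\eps(\psi)\le C\varrho$.

\subsection{The lower bound}
On $[0,\pi]$ take the Weierstrass function
\[
f=2+\sum_{N}N^{-\gamma}\cos Nx\in C^\gamma,\qquad N=\beta,\beta^2,\beta^3,\dots,
\]
where the integer $\beta$ satisfies $\beta^\gamma,\beta^{1-\gamma}\ge101$. Fix $k\ge1$. The eigenvalue $\mu=\mu_k$ is simple, and $J=f\psi'$ is a nonzero $C^1$ function, since $J'=-\mu f\psi$.

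For a frequency $N$, let $F$ be the sum of $2$ and the terms of lower frequency, and let $e=f-F$. Then $1\le f,F\le3$, and
\[
|e-N^{-\gamma}\cos Nx|\le N^{-\gamma}/100,\qquad |F'|\le N^{1-\gamma}/100 .
\]
Let $B$ be a large constant, and consider the frequencies with
\begin{equation}\label{range}
B/\eps\le N\le(B\eps)^{-1/(1-\gamma)}.
\end{equation}
For these, $\theta=\eps N$ satisfies $\theta\ge B$ and $\theta|e|\le2/B$. Define
\[
u_N=-J\sin(Nx)\exp(\theta(y-F)),\qquad H=\int_0^f\exp(\theta(y-F))\,dy\le\frac2\theta .
\]
Differentiating $u_N$ in $x$ and integrating in $y$ gives
\[
\Lambda(u_N)\ge N\int_0^\pi J^2\frac Hf\cos Nx-\frac{N^{1-\gamma}}{50}\int_0^\pi J^2-\frac C\theta,
\]
where $C$ does not depend on $B$. By Taylor expansion,
\[
\frac Hf=\frac{1-\exp(-\theta F)}{\theta F}+\frac eF+O\Big(\frac{N^{-\gamma}}B\Big).
\]
The first term is $O(1/\theta)$ and has derivative $O(N^{1-\gamma}/\theta)$. After an integration by parts, it contributes $O(N^{1-\gamma}/B)$. Therefore
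\[
\Lambda(u_N)\ge N^{1-\gamma}\Big(\frac13\int_0^\pi J^2\cos^2Nx-\frac3{100}\int_0^\pi J^2-\frac CB\Big)\ge c_0N^{1-\gamma}
\]
for some $c_0>0$, once $B$ is fixed large and $\eps$ is small.

On $\Omega$ we have $|u_N|+|\pa_xu_N|+\eps^{-1}|\pa_yu_N|\le CN\exp(-\eps N(f-y))$. So the bilinear form satisfies
\[
|\cE_\eps(u_N,u_{N'})|\le\frac{CNN'}{\eps(N+N')}\le\frac C\eps\min(N,N').
\]
Put $u=\sum N^{-\gamma}u_N$ and $\Sigma=\sum N^{1-2\gamma}$, both sums over \eqref{range}. Then $\Lambda(u)\ge c_0\Sigma$. The frequencies are geometric, so Schur's test gives $\cE_\eps(u)\le C\Sigma/\eps$. By \eqref{defect}, $d_\eps(\psi)\ge\eps\Sigma/C$.

If $\gamma>1/2$, the first term of $\Sigma$ gives $\eps\Sigma\ge\varrho/C$. If $\gamma<1/2$, the last term does. If $\gamma=1/2$, every term equals $1$, and their number is comparable to $\log(1/\eps)$. This completes the proof of Theorem \ref{thm3}. \qed

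\end{document}
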